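\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Powers of random matrices by Laplace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains \cite{Rains03} proved that the $p$th power of a random unitary matrix
has the spectrum of a direct sum of $p$ independent, smaller random unitary
matrices.  We show that this can be read off from one Laplace expansion of
the Vandermonde determinant: each term describes the direct sum, and the
terms are orthogonal.  The same observation proves his decompositions for
the orthogonal and symplectic groups, with all cases treated together.  It
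also gives the Coxeter number threshold for independence in a connected
compact Lie group, without a case check.
\end{abstract}

In \cite{Rains97}, Rains found that high powers of a Haar-distributed
unitary matrix have independent eigenvalues, and in \cite{Rains03} he
described all of the powers:
\begin{equation}\label{eq:main}
U(n)^p\sim\bigoplus_{0\le r<p}U\Bigl(\Bigl\lceil\frac{n-r}{p}\Bigr\rceil\Bigr).
\end{equation}
Here each group stands for the multiset of eigenvalues of a Haar-distributed
element, $\oplus$ is the union of independent multisets, and $\sim$ is
equality in distribution.  The aim of this note is to give a simpler proof.

The eigenvalue density of $U(n)$ is proportional to $|\Delta|^2$, where
$\Delta$ is the Vandermonde determinant.  We know of two earlier proofs of
\eqref{eq:main}.  Rains writes $|\Delta|^2$ as a double sum over
permutations, and shows by comparing moments that the power map selects the
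monomials with exponents divisible by $p$.  He then factors the inner sum,
keeping track of signs, and recovers densities from the factors by
symmetrizing.  Dubach \cite{Dubach} uses Andr\'eief's identity to write
$\mathbb E\prod_k g(\lambda_k^p)$ as a determinant, which splits into
blocks.  A separate argument with symmetric polynomials and moments then
shows that these averages determine the distribution.

Like both of these, our proof sorts the exponents $0,\dots,n-1$ by their
residues modulo $p$.  The difference is that we sort \emph{before} squaring.
For instance, when $n=3$ and $p=2$,
\[
\Delta(x,y,z)=x\,(y^2-z^2)+y\,(z^2-x^2)+z\,(x^2-y^2).
\]
Each term is odd in a different variable, so the cross terms of $|\Delta|^2$
contribute nothing to the distribution of $(x^2,y^2,z^2)$.  Each term also
has as its squared modulus a multiple of the density of $U(2)\oplus U(1)$ in
those variables.  The general case is no harder.  Since every piece is
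already a density of the required kind, we need no integration identity and
no uniqueness theorem, and we never compute a sign or a constant.

The closest precedent for this cancellation is the work of Edelman and
La~Croix \cite{ELC}, who sum a density over changes of sign to split the
singular values of the GUE into two independent sets, a splitting found
earlier by Forrester \cite{Forrester}.  Rotational symmetry is used for high
powers in \cite{HKPV}, and sorting the rows of Weyl's determinants by
residue is familiar from the factorization of characters at roots of unity
(see \cite{AK}).

Lemma \ref{lem:orth} and Theorem \ref{thm:U} make up the whole proof of
\eqref{eq:main}.  The remainder of the note applies the same lemma to the
orthogonal and symplectic groups, and then to general connected compact Lie
groups.  The theorems are all due to Rains, up to reformulation, and only
the proofs are offered as new.

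\section{The classical groups}

All tori carry the uniform probability measure.  We say ``under $|F|^2$''
to mean with respect to the probability density proportional to $|F|^2$.
Weyl's formula (\cite{Weyl}, \cite[\S3.1]{Meckes}) says that the eigenvalues
of $U(n)$ are distributed as the coordinates of a point $\lambda$ of the
unit torus under $|\Delta|^2$, where
\[
\Delta(\lambda)=\det\bigl(\lambda_k^j\bigr)_{0\le j,k<n}.
\]
An empty determinant is $1$, and $U(0)$ has no eigenvalues.

Our one tool is the orthogonality of characters, in the following form.

\begin{lem}\label{lem:orth}
Let a finite group $\Gamma$ act on a probability space, preserving the
measure.  Let $F=\sum_cF_c$ be a finite sum of nonzero bounded functions
with $F_c(\gamma x)=\chi_c(\gamma)F_c(x)$, for distinct characters
$\chi_c:\Gamma\to U(1)$.  Then for every bounded measurable
$\Gamma$-invariant $\phi$,
\[
\int\phi\,|F|^2=\sum_c\int\phi\,|F_c|^2 .
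\]
Hence if a $\Gamma$-invariant random variable has the same distribution
under every $|F_c|^2$, it also has that distribution under $|F|^2$.
\end{lem}

\begin{proof}
For $c\ne d$, choose $\gamma$ with $\chi_c(\gamma)\ne\chi_d(\gamma)$.  The
substitution $x\mapsto\gamma x$ shows that $\int\phi F_c\overline{F_d}$ is
unchanged when multiplied by $\chi_c(\gamma)/\chi_d(\gamma)$, so it is zero.
For the last claim, take $\phi$ to be the indicator of an event, and divide
by the identity for $\phi=1$.
\end{proof}

\begin{thm}\label{thm:U}
Let $n,p\ge1$, and put $n_r=\lceil (n-r)/p\rceil$.  Then
\[
U(n)^p\sim\bigoplus_{0\le r<p}U(n_r).
\]
\end{thm}

\begin{proof}
Group the rows of $\Delta$ by the residue of $j$ modulo $p$.  Group $r$ has
$n_r$ rows, with entries $\lambda_k^r(\lambda_k^p)^l$ for $0\le l<n_r$.
Laplace expansion along these groups gives
\begin{equation}\label{eq:laplace}
\Delta(\lambda)=\sum_cF_c(\lambda),\qquad
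F_c(\lambda)=\pm\prod_k\lambda_k^{c_k}
\prod_{0\le r<p}\Delta\bigl(\lambda_k^p:c_k=r\bigr),
\end{equation}
where $c$ runs over the ways of assigning each column $k$ to a group
$c_k\in\{0,\dots,p-1\}$ so that group $r$ receives $n_r$ columns.

The map $\lambda_k\mapsto\mu_k=\lambda_k^p$ preserves the uniform measure.
So under $|F_c|^2$, the $\mu_k$ have density proportional to
$\prod_r|\Delta(\mu_k:c_k=r)|^2$.  By Weyl's formula, the multiset
$\{\mu_k\}$ is then distributed as $\bigoplus_rU(n_r)$, whatever $c$ is.

Multiplying the $\lambda_k$ by $p$th roots of unity $\zeta_k$ fixes the
$\mu_k$, and multiplies $F_c$ by $\prod_k\zeta_k^{c_k}$.  These characters
are distinct, so Lemma \ref{lem:orth} gives the same distribution under
$|\Delta|^2$.
\end{proof}

When $p\ge n$, each $n_r$ is $0$ or $1$, and we have the theorem of
\cite{Rains97}:

\begin{cor}
If $p\ge n$, then $U(n)^p$ consists of $n$ independent uniform points of the
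circle.
\end{cor}

We turn to the orthogonal groups, where eigenvalues $\pm1$ will always be
discarded.  As in \cite{Rains03}, $O^\pm(N)$ is the component of $O(N)$ with
determinant $\pm1$, and $\Re U(n)$ consists of the eigenvalues of $U(n)$
together with their conjugates.  The cases merge if we label the components
instead by
\[
O_\epsilon(N)=\{O\in O(N):\det(-O)=\epsilon\},
\]
so that $O_\pm(N)$ is $O^\pm(N)$ for even $N$ and $O^\mp(N)$ for odd $N$.
Let
\[
A_m=\Bigl\{\frac{1-m}2,\ \frac{3-m}2,\ \dots,\ \frac{m-1}2\Bigr\}
\]
be the centered progression with $m$ terms and step $1$.  For a set $B=-B$
of reals, let $B^\epsilon$ consist of its nonnegative members, with $0$
omitted if $\epsilon=-1$.  Weyl's formula (\cite{Weyl},
\cite[\S3.1]{Meckes}) now says that the eigenvalues of $O_\epsilon(N)$ are
distributed as the pairs $e^{\pm i\theta_b}$ under $|D_\epsilon|^2$, where
\begin{equation}\label{eq:weylO}
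D_\epsilon(\theta)=\det\bigl(e^{ia\theta_b}+\epsilon e^{-ia\theta_b}\bigr)
_{a,b\in A_{N-1}^\epsilon}.
\end{equation}
In other words, up to constants the rows are
\[
\begin{array}{lll}
O^+(2n):&\cos a\theta,&a=0,1,\dots,n-1,\\[2pt]
O^-(2n):&\sin a\theta,&a=1,2,\dots,n-1,\\[2pt]
O^+(2n+1):&\sin a\theta,&a=\frac12,\frac32,\dots,n-\frac12,\\[2pt]
O^-(2n+1):&\cos a\theta,&a=\frac12,\frac32,\dots,n-\frac12.
\end{array}
\]
(The usual product form follows on dividing each column by its first entry,
which leaves polynomials in $\cos\theta$ of degrees $0,1,2,\dots$.)  We take
the angles in $\R/4\pi\Z$, so that half-integer frequencies make sense.

\begin{thm}\label{thm:O}
Let $N,p\ge1$ and $\epsilon=\pm1$.  For each of the $p$ classes $r$ of
$N/2+\Z$ modulo $p$, let $m_r$ be the number of members of $A_{N-1}$ in
class $r$.  Then
\[
O_\epsilon(N)^p\sim\bigoplus_{r=-r}O_\epsilon(m_r+1)\ \oplus
\bigoplus_{\{r,-r\},\ r\ne-r}\Re U(m_r).
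\]
\end{thm}

\begin{proof}
Let $B_r$ be the part of $A_{N-1}$ in class $r$, a progression of step $p$.
Choose one class from each pair $\{r,-r\}$ with $r\ne-r$.  Let $R$ be the
union of the $B_r$ for the chosen classes and the $B_r^\epsilon$ for the
classes with $r=-r$.  Then $R$ is obtained from $A_{N-1}^\epsilon$ by
negating some members.  Negating $a$ changes a row of \eqref{eq:weylO} by at
most a sign, so we may index the rows and the angles by $R$.

Write $D_\epsilon=\sum_cF_c$, where $F_c$ collects the terms
$e^{i\langle v,\theta\rangle}$ whose frequency vector $v$ lies in the class
$c$ modulo $p$.  The $F_c$ transform by distinct characters when the angles
are shifted by multiples of $2\pi/p$, and such shifts fix the multiset
$Y=\{e^{\pm ip\theta_b}\}$.  Every $v$ that occurs is a signed permutation
of $\delta=(b)_{b\in R}$, and signed permutations of the angles preserve
$D_\epsilon$ up to sign.  They therefore carry each nonzero $F_c$ to
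$\pm F_\delta$.  They also fix $Y$, so by Lemma \ref{lem:orth} it suffices
to find the distribution of $Y$ under $|F_\delta|^2$.

Since $\theta_b$ appears only in column $b$, we obtain $F_\delta$ by keeping
in that column just the exponentials with frequency congruent to $b$.  This
leaves a block diagonal matrix.  For a chosen class $r$, the set $R$ misses
$B_{-r}$, so the block is
\[
\bigl(e^{ia\theta_b}\bigr)_{a,b\in B_r},
\]
whose determinant has modulus $|\Delta(e^{ip\theta_b}:b\in B_r)|$.  For a
class with $r=-r$, the block is
\[
\bigl(e^{ia\theta_b}+\epsilon e^{-ia\theta_b}\bigr)_{a,b\in B_r^\epsilon}.
\]
Here $B_r=pA_{m_r}$, so this is the matrix \eqref{eq:weylO} for
$O_\epsilon(m_r+1)$ in the angles $p\theta_b$.  Multiplication by $p$
preserves the uniform measure on angles, and Weyl's formula finishes the
proof.
\end{proof}

Counting the classes gives the four identities in the form stated in
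\cite{Rains03}.  Write
$V(M,q)=\bigoplus_{0\le i<q}\Re U(\lceil(M-i)/q\rceil)$, which is empty for
$q=0$.

\begin{cor}
Let $n,p\ge1$, and now put $n_0=\lceil n/p\rceil$ and
$n_1=\lceil(n-\lfloor p/2\rfloor)/p\rceil$.  If $p$ is odd, then
\begin{align*}
O^\pm(2n)^p&\sim O^\pm(2n_0)\oplus V\bigl(n-n_0,\tfrac{p-1}2\bigr),\\
O^\pm(2n+1)^p&\sim O^\pm(2n_1+1)\oplus V\bigl(n-n_1,\tfrac{p-1}2\bigr).
\end{align*}
If $p$ is even, then
\begin{align*}
O^\pm(2n)^p&\sim O^\pm(2n_0)\oplus O^\mp(2n_1+1)
\oplus V\bigl(n-n_0-n_1,\tfrac{p-2}2\bigr),\\
O^\pm(2n+1)^p&\sim V\bigl(n,\tfrac p2\bigr).
\end{align*}
\end{cor}

\begin{proof}
Let $N$ be $2n$ or $2n+1$.  The only possible classes with $r=-r$ are $0$
and $p/2$.  The first occurs when $N$ is even, and has $m_0=2n_0-1$.  The
second occurs when $N\equiv p\pmod2$, and has $m_{p/2}=2n_1$.  Suppose the
other classes form $q$ pairs, and let $M$ be the sum of the $m_r$, one from
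each pair.  Any two of the $m_r$ differ by at most $1$, so these $q$ numbers
are $\lceil(M-i)/q\rceil$ for $0\le i<q$.  The value of $M$ follows from
$\sum_rm_r=N-1$.
\end{proof}

\begin{rem}
Weyl's density for $Sp(2n)$ is that of $O^-(2n+2)$, so the symplectic groups
are included.  If $p\ge N-1$, then every $m_r$ is at most $1$, and
$O_\epsilon(N)^p$ consists of independent uniform conjugate pairs.  For
$Sp(2n)$ this condition reads $p\ge2n+1$.
\end{rem}

One further identity is proved in \cite{Rains03} by a different method,
using determinantal formulas for group integrals, and Rains notes that it is
unclear how to reach it by his first one.  For us it is the proof of Theorem
\ref{thm:U} again, with reflections in place of rotations.

\begin{thm}
For $n\ge0$, we have $\Re U(n)\sim O^+(n+1)\oplus O^-(n+1)$.
\end{thm}

\begin{proof}
With $\lambda_k=e^{i\theta_k}$, we have
$|\Delta(\lambda)|=|\det(e^{ia\theta_k})_{a\in A_n,\,0\le k<n}|$.  Replace
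each pair of rows $a,-a$ by their sum and difference, and expand along the
even rows and the odd rows.  Up to a constant factor, the determinant
becomes
\[
\sum_S\pm D_+(\theta_k:k\in S)\,D_-(\theta_k:k\notin S),
\]
where $D_\pm$ is \eqref{eq:weylO} for $N=n+1$, and $S$ runs over the sets of
$|A_n^+|$ columns.  Under the squared modulus of any one term, the multiset
$\{e^{\pm i\theta_k}\}$ is distributed as $O_+(n+1)\oplus O_-(n+1)$.  The
term for $S$ is even in $\theta_k$ for $k\in S$ and odd in the other angles,
so Lemma \ref{lem:orth} applies to the group of sign changes.
\end{proof}

\section{General compact Lie groups}

Let $G$ be a connected compact Lie group and $T$ a maximal torus, with
character lattice $\Lambda$; we write the characters as $t\mapsto t^v$.  Let
$Q\subset\Lambda$ be the root lattice, $W$ the Weyl group, $\sigma$ its sign
character, and $\delta$ half the sum of the positive roots.  By Weyl's
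integration and denominator formulas \cite[Ch.~IV, VI]{BtD}, the conjugacy
class of a Haar-distributed element of $G$ is distributed as that of an
element $t\in T$ with density $|F|^2/|W|$, where
\[
F(t)=\sum_{\rho\in W}\sigma(\rho)\,t^{\rho\delta-\delta}.
\]
We write $G^p$ for the distribution of $t^p$.  Following \cite{Rains03}, we
consider the stabilizer of $\delta$ modulo $p\Lambda$,
\[
W^{(p)}=\{\tau\in W:\tau\delta-\delta\in p\Lambda\}.
\]

\begin{thm}\label{thm:G}
The distribution $G^p$ has density
\[
f_p(s)=\frac1{|W|}\sum_{\rho\in W/W^{(p)}}
\Bigl|\sum_{\tau\in W^{(p)}}\sigma(\tau)\,
s^{\rho(\tau\delta-\delta)/p}\Bigr|^2 .
\]
It is uniform on $T$ if and only if $W^{(p)}$ is trivial.
\end{thm}

\begin{proof}
Let $\Gamma=\{\zeta\in T:\zeta^p=1\}$ act on $T$ by translation.  Two
characters of $T$ agree on $\Gamma$ exactly when they are congruent modulo
$p\Lambda$.  Grouping the terms of $F$ by their characters on $\Gamma$
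therefore gives one piece for each coset $\rho W^{(p)}$, namely
\[
\sigma(\rho)\,t^{\rho\delta-\delta}\sum_{\tau\in W^{(p)}}\sigma(\tau)\,
t^{\rho(\tau\delta-\delta)}.
\]
As $t\mapsto t^p$ preserves the uniform measure, Lemma \ref{lem:orth} gives
the formula.

If $W^{(p)}$ is trivial, then $f_p=1$.  In general $f_p(1)$ is $|W^{(p)}|$
or $0$, according as $\sigma$ is trivial on $W^{(p)}$ or not.  Since $f_p$
is continuous, uniformity forces $|W^{(p)}|=1$.
\end{proof}

For the structure of $W^{(p)}$, and for disconnected groups other than
$O(N)$, we refer to \cite{Rains03}.

\section{Independence results}

Let $h$ be the largest Coxeter number of a simple factor of $G$, with $h=1$
if $G$ is a torus.  We use three standard facts; see \cite[Ch.~VI]{Bourbaki}
for the first two and \cite[Ch.~V]{BtD} for the third.
\begin{enumerate}
\item For positive roots $\alpha$, the heights
$\langle\delta,\alpha^\vee\rangle$ take exactly the values $1,\dots,h-1$,
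and the value is $1$ for simple roots.
\item The affine Weyl group $W\ltimes Q$ acts freely on the points
$x\in\R Q$ such that $\langle x,\alpha^\vee\rangle\notin\Z$ for all roots
$\alpha$.
\item The center of $G$ has character group $\Lambda/Q$, so it is connected
exactly when $\Lambda/Q$ is torsion-free.
\end{enumerate}
In \cite{Rains03}, the range $p<h$ of the next theorem is checked type by
type, and the range $p>h$ is handled with diagram automorphisms.  Both
follow directly from the heights.  For $p=h$ we keep Rains's argument.

\begin{thm}
The distribution $G^p$ is uniform on $T$ for $p>h$, and is not uniform for
$p<h$.  If $G$ has connected center, then $G^h$ is uniform.
\end{thm}

\begin{proof}
By Theorem \ref{thm:G}, we must decide when $W^{(p)}$ is trivial.

If $p<h$, take a root $\alpha$ with $\langle\delta,\alpha^\vee\rangle=p$.
The reflection in $\alpha$ sends $\delta$ to $\delta-p\alpha$, and so lies
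in $W^{(p)}$.

Conversely, suppose $1\ne\tau\in W^{(p)}$, and take a simple root $\alpha$
with $\tau^{-1}\alpha$ negative.  Then
\[
\langle\delta-\tau\delta,\alpha^\vee\rangle
=1-\langle\delta,\tau^{-1}\alpha^\vee\rangle
\]
is a multiple of $p$ lying between $2$ and $h$, so $p\le h$.

Finally, suppose the center is connected and $\tau\in W^{(h)}$, say
$\tau\delta-\delta=hv$ with $v\in\Lambda$.  Then $hv\in Q$, so $v\in Q$.
The map $x\mapsto\tau x-v$ thus belongs to $W\ltimes Q$, and it fixes
$\delta/h$.  Since $0<|\langle\delta/h,\alpha^\vee\rangle|<1$ for every root
$\alpha$, we conclude that $\tau=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
A.~Ayyer and N.~Kumari, Factorization of classical characters twisted by
roots of unity, \emph{J. Algebra} 609 (2022), 437--483.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann,
1968.

\bibitem{BtD}
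T.~Br\"ocker and T.~tom Dieck, \emph{Representations of Compact Lie Groups},
Springer, 1985.

\bibitem{Dubach}
G.~Dubach, Powers of Ginibre eigenvalues, \emph{Electron. J. Probab.} 23
(2018); arXiv:1711.03151.

\bibitem{ELC}
A.~Edelman and M.~La~Croix, The singular values of the GUE (less is more),
\emph{Random Matrices Theory Appl.} 4 (2015); arXiv:1410.7065.

\bibitem{Forrester}
P.~J. Forrester, Evenness symmetry and inter-relationships between gap
probabilities in random matrix theory, \emph{Forum Math.} 18 (2006),
711--743.

\bibitem{HKPV}
J.~B. Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag, Determinantal processes
and independence, \emph{Probab. Surv.} 3 (2006), 206--229.

\bibitem{Meckes}
E.~S. Meckes, \emph{The Random Matrix Theory of the Classical Compact
Groups}, Cambridge University Press, 2019.

\bibitem{Rains97}
E.~M. Rains, High powers of random elements of compact Lie groups,
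\emph{Probab. Theory Related Fields} 107 (1997), 219--241.

\bibitem{Rains03}
E.~M. Rains, Images of eigenvalue distributions under power maps,
\emph{Probab. Theory Related Fields} 125 (2003), 522--538;
arXiv:math/0008079.

\bibitem{Weyl}
H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
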